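# Quasielastic ρ⁰ electroproduction on the proton at intermediate energy: Optimal limits on scalar and pseudoscalar meson exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obukhovsky *et al.* attributed the longitudinal cross section $\sigma_L$ of $\rho^0$ electroproduction at CLAS to scalar mesons, and the transverse cross section $\sigma_T$ mainly to the pion. We bound both mechanisms for any number of mesons and for arbitrary couplings, form factors and phases, with interference included. The bounds follow from two exact sum rules in which all scalar couplings cancel. For the tensor vertices in current use, helicity conservation restricts the scalar-channel part of $\sigma_L$ to at most $\sigma_T\,Q^2M_\rho^2/(W^2-m_N^2)^2$. This is 5–11% of the value extracted by CLAS, and the extraction itself assumes helicity conservation. We identify the tensor vertex that lifts this restriction. We also derive optimal lower bounds on the contribution of all mechanisms other than $0^{++}$, $0^{-+}$ and $1^{++}$ exchange. One of them involves only the decay distribution at a single beam energy.

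## I. Introduction

The CLAS Collaboration has published longitudinal and transverse cross sections for $\gamma^*p\to\rho^0p$ at $W\approx2$ GeV and $Q^2\gtrsim1.5$ GeV² [1,2]. Each measurement used one beam energy. The separation was based on the fraction $r^{04}_{00}$ of longitudinally polarized mesons:

$$\varepsilon\sigma_L^{\rm exp}=r^{04}_{00}\,\sigma,\qquad \sigma_T^{\rm exp}=(1-r^{04}_{00})\,\sigma,\qquad \sigma=\sigma_T+\varepsilon\sigma_L. \tag{1}$$

These quantities equal $\sigma_L$ and $\sigma_T$ if $s$-channel helicity is conserved (SCHC). An exact separation at one beam energy is known for spinless targets, but not for the nucleon [3].

The data have been described by Regge exchange [4]. Obukhovsky *et al.* [5], building on Ref. [6], used instead the $t$ poles of physical mesons. In their calculation $\sigma_T$ comes mainly from the $\pi^0$ and its interference with $\eta$, $\eta'$ and $f_1$, while $\sigma_L$ comes from scalar mesons. Agreement with the data required two heavy $f_0$ states with the large radiative couplings of quarkonia. The same scalar and tensor vertices are still in use [7].

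These conclusions depend on poorly known couplings, but the spin structure of each exchange does not. Spin-0 exchange conserves helicity in the $t$-channel frame [8], which is related to the $s$-channel frame by crossing [9]. SCHC therefore requires $t$-channel helicity flip [10], and photoproduction data exclude spin-0 exchange as the sole mechanism [11]. For virtual photons, Arens *et al.* [12] showed how the lepton azimuth tests for helicity-zero exchange. These are tests of a pure mechanism. They do not say how much scalar or pseudoscalar exchange is allowed when it interferes with other exchanges.

In the present paper we answer that question with four inequalities:

1. A limit on the scalar part of $\sigma_L$ that covers every choice of parameters in the Lagrangian of Ref. [5].
2. A limit on the pseudoscalar part of $\sigma_T$.
3. An optimal lower bound on all other mechanisms in terms of the helicity-flip fraction.
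4. An optimal lower bound on those mechanisms in terms of directly measured quantities.

To our knowledge the first, third and fourth are new. The second combines the known pion-pole amplitudes [13] with an orthogonality argument. The third has the form of the Landau–Pollak inequality [14], whose geometric proof we borrow.

In the final part we compare the limits with the CLAS data. All theoretical numbers are evaluations of closed formulas, and no fit is made.

## II. Framework

### A. Polarization bases

We consider $\gamma^*(q)+p(p)\to\rho^0(k')+p(p')$ in the one-photon approximation, for a narrow meson. Write $M=M_\rho$, $m=m_N$, $k=k'-q$, $t=k^2$, $P=p+p'$ and

$$d=q\cdot k'=\tfrac12(M^2-Q^2-t),\qquad D=\sqrt{d^2+Q^2M^2}.$$

In the center-of-mass frame $q=(q_0,0,0,p_i)$ and $k'=(E,p_f\sin\Theta,0,p_f\cos\Theta)$. We take $Q^2>0$ and $0<\Theta<\pi$.

The $s$-channel polarization vectors of the photon ($\epsilon$) and the meson ($e$) are the common normal $y=(0,0,1,0)$ and

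$$\begin{aligned}
\epsilon_L&=(p_i,0,0,q_0)/Q, & \epsilon_x&=(0,1,0,0),\\
e_L&=(p_f,E\sin\Theta,0,E\cos\Theta)/M, & e_x&=(0,\cos\Theta,0,-\sin\Theta).
\end{aligned}$$

The $t$-channel longitudinal vectors of the photon and the meson are

$$\ell=\frac{Q^2k'+dq}{QD},\qquad z=\frac{M^2q-dk'}{MD}. \tag{2}$$

Let $x$ be the unit vector orthogonal to $q$, $k'$ and $y$. Taking scalar products gives

$$\begin{aligned}
\ell&=c\,\epsilon_L+s\,\epsilon_x,\qquad z=\cos\chi\,e_L-\sin\chi\,e_x,\\
x&=s\,\epsilon_L+c\,\epsilon_x=\sin\chi\,e_L+\cos\chi\,e_x,
\end{aligned} \tag{3}$$

where

$$\begin{aligned}
s&=\frac{Qp_f\sin\Theta}{D}, & c&=\frac{Ep_i-q_0p_f\cos\Theta}{D},\\
\sin\chi&=\frac{Mp_i\sin\Theta}{D}, & \cos\chi&=\frac{Ep_i\cos\Theta-q_0p_f}{D}.
\end{aligned} \tag{4}$$

Here $c^2-s^2=1$: the photon basis is boosted and the meson basis is rotated. We define positive $a$ and $b$ by

$$a^2=s^2+\sin^2\chi,\qquad b^2=s^2+\cos^2\chi. \tag{5}$$

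The amplitude $\mathcal A(\epsilon,e)$ is bilinear in the polarization vectors and is a $2\times2$ matrix in the proton spins. The inner product $\langle\mathcal A|\mathcal A'\rangle$ includes the spin average and the flux factor, so that $\|\mathcal A\|^2$ is a contribution to $d\sigma/dt$. We write $\sigma$ for $d\sigma/dt$ unless integration is stated.

Four amplitudes have both polarizations in the reaction plane. In the two bases they are

$$\begin{aligned}
T_L&=\mathcal A(\epsilon_L,e_L), & T_T&=\mathcal A(\epsilon_x,e_x), & F_L&=\mathcal A(\epsilon_L,e_x), & F_T&=\mathcal A(\epsilon_x,e_L),\\
H_1&=\mathcal A(\ell,z), & H_2&=\mathcal A(x,x), & G_1&=\mathcal A(\ell,x), & G_2&=\mathcal A(x,z).
\end{aligned}$$

The $F$'s are single helicity flips in the $s$ channel, and the $G$'s are single flips in the $t$ channel. We abbreviate $\|T\|^2=\|T_L\|^2+\|T_T\|^2$, and likewise for $F$, $H$ and $G$. Inverting Eq. (3) gives

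$$\begin{aligned}
T_L&=c\cos\chi\,H_1-s\sin\chi\,H_2+c\sin\chi\,G_1-s\cos\chi\,G_2,\\
T_T&=s\sin\chi\,H_1+c\cos\chi\,H_2-s\cos\chi\,G_1-c\sin\chi\,G_2,\\
F_L&=-c\sin\chi\,H_1-s\cos\chi\,H_2+c\cos\chi\,G_1+s\sin\chi\,G_2,\\
F_T&=-s\cos\chi\,H_1+c\sin\chi\,H_2-s\sin\chi\,G_1+c\cos\chi\,G_2.
\end{aligned} \tag{6}$$

The nucleon factors

$$n_S=\bar u'u,\qquad n_P=\bar u'\gamma_5u,\qquad n_A=\bar u'(y\cdot\gamma)\gamma_5u$$

are mutually orthogonal. The traces involving $n_S$ contain $\gamma_5$ and at most three other Dirac matrices, and $\langle n_P|n_A\rangle\propto y\cdot k=0$.

We call the projections of an amplitude on $n_S$ and $n_P$ its *scalar channel* and *pseudoscalar channel*, and mark them by superscripts $S$ and $P$. The scalar channel contains every scalar exchange and everything that interferes with it.

### B. $t$-pole contributions of mesons with positive $C$ parity

#### 1. Scalar meson exchange

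Since $\epsilon\cdot q=e\cdot k'=0$, the general amplitude is

$$\mathcal A=\left[V_1\,\epsilon\cdot e+V_2\,(\epsilon\cdot k')(e\cdot q)\right]n_S. \tag{7}$$

Hence $G_1=G_2=0$ and $\mathcal A(y,y)=H_2$, while $H_1$ and $H_2$ are free. The vertex $S\,\mathcal F_{\mu\nu}\rho^{\mu\nu}$ of Ref. [5], where $\mathcal F_{\mu\nu}$ is the photon field strength, is the special case $H_1:H_2=QM:(-d)$.

#### 2. Pseudoscalar meson exchange

The only structure is $\det(\epsilon,e,q,k')\,n_P$. Its nonzero $t$-channel components are

$$\mathcal A(x,y)=-\mathcal A(y,x)\equiv B. \tag{8}$$

It does not contribute to Eq. (6).

#### 3. Tensor meson exchange

The nucleon vertices $P_\alpha\gamma_\beta+P_\beta\gamma_\alpha$ and $P_\alpha P_\beta$ give a symmetric tensor $N_{\alpha\beta}$ with $k^\alpha N_{\alpha\beta}=0$. The propagator adds only multiples of $g_{\alpha\beta}$ and $k_\alpha k_\beta$, which produce amplitudes of the form (7). We write $N(v,w)=v^\alpha N_{\alpha\beta}w^\beta$.

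The tensor-dominance vertex [15] used in Refs. [5–7] is $N^{\alpha\beta}\mathcal F_{\alpha\mu}\rho_\beta{}^\mu$. It gives

$$\mathcal A_1=(\epsilon\cdot e)N(q,k')-(\epsilon\cdot k')N(q,e)-(q\cdot e)N(\epsilon,k')+d\,N(\epsilon,e). \tag{9}$$

The other coupling of Refs. [15,16] is the scalar vertex times $N(q,k')$, so it has $G_1=G_2=0$. For comparison we also consider

$$N^{\alpha\beta}(\partial^\mu\mathcal F_{\mu\alpha})(\partial^\nu\rho_{\nu\beta}),\qquad \mathcal A_2=N(\epsilon,e), \tag{10}$$

with a factor $Q^2M^2$ absorbed in the coupling. This is one of the additional structures allowed for virtual photons [17]. It is absent from Refs. [5–7].

Set $u=M^2-d$ and $v=Q^2+d$, which is positive because $t\le0$. Equation (2) gives

$$q=\frac{Q(d\ell+QMz)}{D},\qquad k'=\frac{M(QM\ell-dz)}{D},\qquad k=\frac{Qu\,\ell-Mv\,z}{D}.$$

The condition $N(x,k)=0$ thus implies $N(x,\ell)=Mv\kappa$ and $N(x,z)=Qu\kappa$, with a common spin matrix $\kappa$. Using $\ell\cdot k'=D/Q$ and $q\cdot z=-D/M$ in Eq. (9), we find

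$$\mathcal A_1(\ell,x)=-QM\,N(x,z),\qquad \mathcal A_1(x,z)=QM\,N(x,\ell).$$

Any sum of tensor exchanges with these vertices therefore has

$$(G_1,G_2)=\gamma_1\,(-Qu,\,Mv)+\gamma_2\,(Mv,\,Qu). \tag{11}$$

The spin matrix $\gamma_1$ comes from the vertex (9), and $\gamma_2$ from the vertex (10).

#### 4. Axial-vector meson exchange

The meson vertex is a vector $V^\alpha$ containing one Levi-Civita tensor. The nucleon vertex is a combination of $\gamma_\alpha\gamma_5$ and $k_\alpha\gamma_5$.

If $\epsilon$ and $e$ are orthogonal to $y$, then $V^\alpha\propto y^\alpha$, so the nucleon factor is $n_A$. A rotation by $\pi$ in the $(x,y)$ plane leaves $q$, $k'$, $\ell$ and $z$ fixed and reverses $x$ and $y$. Hence $V\cdot y$ is odd in $x$, and

$$H_1=H_2=0,\qquad G_1,\,G_2\propto n_A. \tag{12}$$

The two vertices $\det(\epsilon,e,y,q)$ and $\det(\epsilon,e,y,k')$ make $G_1$ and $G_2$ independent.

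The projection of $\bar u'\gamma_\alpha\gamma_5u$ on $n_P$ is proportional to $k_\alpha$, and $V\cdot k\propto\det(\epsilon,e,q,k')$. The part of axial-vector exchange that interferes with the pion therefore also has the form (8).

### C. Form factors

All coefficients above are arbitrary complex functions of $W$, $Q^2$ and $t$. They absorb the sums over mesons, the couplings, the form factors, and the pole or Regge propagators. No assumption about the quark structure of the mesons is made.

## III. Electroproduction cross section: transverse and longitudinal parts

The distribution in the angle $\varphi$ between the lepton and hadron planes is proportional to

$$\sigma_T+\varepsilon\sigma_L+\varepsilon\cos2\varphi\;\sigma_{TT}+\sqrt{2\varepsilon(1+\varepsilon)}\cos\varphi\;\sigma_{LT}.$$

With sums over the meson polarizations $e$,

$$\begin{aligned}
\sigma_L&=\sum\|\mathcal A(\epsilon_L,e)\|^2, & \sigma_{LT}&=\sum{\rm Re}\,\langle\mathcal A(\epsilon_L,e)|\mathcal A(\epsilon_x,e)\rangle,\\
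\sigma_T+\sigma_{TT}&=\sum\|\mathcal A(\epsilon_x,e)\|^2, & \sigma_T-\sigma_{TT}&=\sum\|\mathcal A(y,e)\|^2.
\end{aligned} \tag{13}$$

### A. Sum rules and the scalar part of $\sigma_L$

Define $F'_L$ and $F'_T$ by

$$ab\,F'_L=\sin\chi\cos\chi\,F_L+sc\,F_T,\qquad ab\,F'_T=sc\,F_L-\sin\chi\cos\chi\,F_T.$$

This transformation is orthogonal, because $a^2b^2=s^2c^2+\sin^2\chi\cos^2\chi$. Substituting Eq. (6), we find that $H_1$ and $H_2$ cancel:

$$\begin{aligned}
a^2T_L+ab\,F'_L&=c\sin\chi\,G_1+s\cos\chi\,G_2,\\
a^2T_T+ab\,F'_T&=s\cos\chi\,G_1-c\sin\chi\,G_2.
\end{aligned} \tag{14}$$

These sum rules hold for every amplitude, and scalar exchange does not enter their right-hand sides. If helicity is conserved, $\sigma_L$ is therefore fixed by the $t$-channel flip amplitudes of other mechanisms. Scalars may be present, but their couplings cannot be raised to increase $\sigma_L$.

Inserting Eq. (11) and using the identities of the Appendix gives

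$$\begin{aligned}
a^2T_L+ab\,F'_L&=\zeta\left[-QM\gamma_1+(W^2-m^2)\gamma_2\right],\\
a^2T_T+ab\,F'_T&=-\zeta\left[(W^2-m^2)\gamma_1+QM\gamma_2\right],
\end{aligned} \tag{15}$$

where $\zeta=(Q^2+M^2)\sin\Theta/2W$.

**Result 1.** *Consider any sum of scalar, pseudoscalar, axial-vector and tensor exchanges with $\gamma_2=0$. This includes every choice of parameters in the Lagrangian of Ref. [5]. Then*

$$\|T_L^S\|\le\sqrt{R_0}\,\|T_T\|+\frac ba\sqrt{1+R_0}\,\|F\|,\qquad R_0=\frac{Q^2M^2}{(W^2-m^2)^2}. \tag{16}$$

*The bound is attained. If helicity is conserved, then*

$$\sigma_L^S\le R_0\,\sigma_T, \tag{17}$$

*both at fixed $t$ and after integration over $t$.*

*Proof.* By Eqs. (8) and (12), pseudoscalar and axial-vector exchanges do not contribute to the scalar channel of Eq. (6). In that channel Eq. (15) holds with $\gamma_2=0$. Eliminating $\gamma_1$ gives the exact relation

$$T_L^S=\sqrt{R_0}\,T_T^S+\frac ba\left(\sqrt{R_0}\,F_T'^{\,S}-F_L'^{\,S}\right). \tag{18}$$

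The triangle and Cauchy–Schwarz inequalities give Eq. (16), since a projection cannot increase a norm.

The free quantities $H_1$, $H_2$ and $\gamma_1$ span all solutions of Eq. (18). We may thus take $T_T\propto n_S$ and $(F'_L,F'_T)\propto(-1,\sqrt{R_0})\,n_S$ with positive coefficients, which gives equality.

Under SCHC we have $F=0$ and $\mathcal A(y,y)=T_T$. Hence $\|T_T\|^2\le\sigma_T$ and $\sigma_L^S=\|T_L^S\|^2$, which proves Eq. (17). It can be integrated because $R_0$ does not depend on $t$. ∎

Equation (15) also shows how to remove the restriction. Prescribed amplitudes $T_L,T_T\propto n_S$ with no single flip require

$$\gamma_2=\frac{a^2}{\zeta}\,\frac{(W^2-m^2)T_L-QM\,T_T}{(W^2-m^2)^2+Q^2M^2}. \tag{19}$$

Conversely, they can always be obtained. For $N_{\alpha\beta}=P_\alpha P_\beta n_S$ the factor $\kappa$ is nonzero, so the vertices (9) and (10) supply any $G_1,G_2\propto n_S$. The two scalar structures in Eq. (7) then supply the required $H_1$ and $H_2$. The vertex (10) vanishes for real photons, so adding it leaves photoproduction unchanged.

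### B. The pseudoscalar part of $\sigma_T$

The remaining single flips are $U_L=\mathcal A(\epsilon_L,y)$ and $U_T=\mathcal A(y,e_L)$.

**Result 2.** *For any sum of pseudoscalar exchanges, axial-vector exchanges and natural-parity exchanges of any spin,*

$$\sigma_T^P\le\frac{1+s^2/2}{a^2}\left(\|U_L\|^2+\|U_T\|^2\right). \tag{20}$$

*Proof.* Natural-parity vertices contain only $\bar u'u$ and $\bar u'\gamma_\mu u$, both of which are orthogonal to $n_P$. By Sec. II B, the whole pseudoscalar channel then has the form (8).

Equations (3) and (13) give $U_L^P=-sB$, $U_T^P=-\sin\chi\,B$ and $\sigma_T^P=(1+s^2/2)\|B\|^2$. The other channels can only increase $\|U_L\|^2+\|U_T\|^2$. ∎

The quantity $\sigma_T^P$ contains the pion and all its interference terms with $\eta$, $\eta'$ and $f_1$. In this class of models it vanishes under SCHC.

### C. Optimal bound on the other mechanisms

We now drop all assumptions about the rest of the amplitude and write

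$$\mathcal A=\mathcal A^0+\mathcal A^X.$$

Here $\mathcal A^0$ is any sum of $0^{++}$, $0^{-+}$ and $1^{++}$ exchanges. The remainder $\mathcal A^X$ is arbitrary. It may contain higher spins, the pomeron, baryon exchange and rescattering.

Let $\Sigma=\|T\|^2+\|F\|^2$. This is the part of $\sigma_L+\sigma_T+\sigma_{TT}$ in which the meson is polarized in the reaction plane. Let $\Sigma^0$ and $\Sigma^X$ be the same quantity for each term alone. Define angles in $[0,\pi/2]$ by

$$\sin^2\theta_F=\frac{\|F\|^2}{\Sigma},\qquad \sin^2\theta_X=\min\!\left(1,\frac{\Sigma^X}{\Sigma}\right),\qquad \sin^2\theta_*=\frac{\min(a^2,b^2)}{a^2+b^2}.$$

The angle $\theta_*$ depends only on kinematics.

**Result 3.** *For every such decomposition,*

$$\theta_X+\theta_F\ge\theta_*. \tag{21}$$

*Equality is attained for each $\theta_F\le\theta_*$ and each ratio $T_L:T_T$. If the remainder has $F^X=0$, then also*

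$$\frac{\Sigma^0}{\Sigma}\le\frac{\sin^2\theta_F}{\sin^2\theta_*}. \tag{22}$$

*Proof.* Each $2\times2$ block of Eq. (6) is a multiple of an orthogonal matrix. The multiple is $b$ for $H\to T$ and $G\to F$, and $a$ for $H\to F$ and $G\to T$.

In $\mathcal A^0$ we have $H\propto n_S$ and $G\propto n_A$, so $H$ and $G$ do not interfere. Hence

$$\|F^0\|^2=a^2\|H^0\|^2+b^2\|G^0\|^2,\qquad \Sigma^0=(a^2+b^2)\left(\|H^0\|^2+\|G^0\|^2\right).$$

It follows that $\|F^0\|^2\ge\Sigma^0\sin^2\theta_*$. If $F^0=F$, this is Eq. (22).

For Eq. (21), regard $(T,F)$ as a vector in a real Euclidean space. Then $\mathcal A^0$ makes an angle of at least $\theta_*$ with the subspace $F=0$, and $\mathcal A$ makes the angle $\theta_F$ with it.

If $\Sigma^X\ge\Sigma$, Eq. (21) is trivial. Otherwise $\mathcal A^0$ lies in the ball of radius $\sqrt{\Sigma^X}$ about $\mathcal A$, so the angle between the two is at most $\theta_X$. The triangle inequality for angles gives Eq. (21).

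For equality, take a pure scalar amplitude if $a\le b$, and a pure axial-vector amplitude otherwise. Since the blocks are invertible, it can have any ratio $T_L:T_T$, and its flip angle is $\theta_*$. Multiply its $F$ by $\tan\theta_F/\tan\theta_*$ to define $\mathcal A$. Let $\mathcal A^0$ be the projection of $\mathcal A$ on the original amplitude. Then $\theta_X=\theta_*-\theta_F$. ∎

### D. Bounds from measured angular distributions

For spin-0 exchange alone, put $w_L=\|H_1\|^2$, $w_T=\|H_2\|^2+\|B\|^2$ and $w=w_L+w_T$. The photon states $\ell$, $x$ and $y$ do not interfere [12]. Equations (3) and (13) then give

$$\sigma_L=w_L+s^2w,\qquad \sigma_T=w_T+\tfrac12s^2w,\qquad \sigma_{LT}=-sc\,w.$$

Since $\varepsilon\le1$, it follows that

$$-\sigma_{LT}\ge g\,\sigma,\qquad g=\frac{sc}{1+(\varepsilon+\frac12)s^2}. \tag{23}$$

To include axial-vector exchange and an arbitrary remainder, we keep only mesons polarized in the reaction plane. Set $J_L=(T_L,F_L)$, $J_x=(F_T,T_T)$ and

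$$I=\|J_x\|^2+\varepsilon\|J_L\|^2,\qquad K={\rm Re}\,\langle J_L|J_x\rangle.$$

Both quantities are measurable at one beam energy. Evaluating the Schilling–Wolf distribution [18] for decays along $e_L$ and $e_x$ gives

$$\begin{aligned}
I/\sigma&=\tfrac12(1+r^{04}_{00})-r^{04}_{1-1}-r^1_{00}-r^1_{11}+r^1_{1-1},\\
K/\sigma&=r^5_{00}+r^5_{11}-r^5_{1-1}.
\end{aligned}$$

**Result 4.** *Let $I^X$ be the value of $I$ for the remainder alone. If $I^X<I$, then*

$$\arcsin\sqrt{\frac{I^X}{I}}\;\ge\;\arctan\frac{\sqrt\varepsilon\,s}{c}+\frac12\arcsin\frac{2\sqrt\varepsilon\,K}{I}. \tag{24}$$

*For given $I$ and $K$, the bound is attained whenever its right-hand side is nonnegative.*

*Proof.* Use $I$ as the squared norm. The angle between $\mathcal A$ and the subspace $J_x+\sqrt\varepsilon J_L=0$ is

$$\vartheta=\frac\pi4+\frac12\arcsin\frac{2\sqrt\varepsilon K}{I}.$$

For $\mathcal A^0$, the vectors $J_\ell=(H_1,G_1)$ and $J_t=(G_2,H_2)$ are orthogonal, because $n_S\perp n_A$. Up to the rotation of the meson basis, $J_L=cJ_\ell-sJ_t$ and $J_x=cJ_t-sJ_\ell$. With $h=\|J_\ell\|^2+\|J_t\|^2$ this gives

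$$K^0=-sc\,h,\qquad I^0\le(c^2+\varepsilon s^2)\,h.$$

Hence $\vartheta^0\le\pi/4-\arctan(\sqrt\varepsilon\,s/c)$. As in Result 3, $\vartheta-\vartheta^0\le\arcsin\sqrt{I^X/I}$, which is Eq. (24).

For equality, keep only $H_2$ in $\mathcal A^0$ and take $J_x$ and $J_L$ to be real multiples of the same vector. The pair $(J_x,\sqrt\varepsilon J_L)$ is then a vector in a plane. Its polar angle is $\frac12\arcsin(2\sqrt\varepsilon K/I)$ for $\mathcal A$ and $-\arctan(\sqrt\varepsilon\,s/c)$ for $\mathcal A^0$. Choosing $\mathcal A^0$ as the projection of $\mathcal A$ gives equality. ∎

## IV. Results and discussion

We use $m=0.938$ GeV, $M=0.775$ GeV and the four bins of Ref. [1], with beam energy 4.247 GeV. That paper extracts its cross sections with $R^{\rm exp}=\sigma_L^{\rm exp}/\sigma_T^{\rm exp}=(0.75\pm0.08)(Q^2/{\rm GeV}^2)^{1.09\pm0.14}$.

**Table I.** The limit (17) compared with the central value of $R^{\rm exp}$. The last column is the estimated $t$ average of $g$ in Eq. (23).

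| $x_B$ | $W$ (GeV) | $Q^2$ (GeV²) | $\varepsilon$ | $R_0$ | $R^{\rm exp}$ | $R_0/R^{\rm exp}$ | $\bar g$ |
|---|---|---|---|---|---|---|---|
| 0.31 | 2.20 | 1.78 | 0.45 | 0.068 | 1.41 | 0.05 | 0.45 |
| 0.38 | 2.00 | 1.91 | 0.58 | 0.118 | 1.52 | 0.08 | 0.38 |
| 0.48 | 1.90 | 2.52 | 0.52 | 0.203 | 2.05 | 0.10 | 0.32 |
| 0.52 | 1.85 | 2.75 | 0.50 | 0.256 | 2.26 | 0.11 | 0.29 |

**Table II.** Kinematic functions of $t'=t_{\min}-t$ in the two bins above the resonance region.

| $x_B$ | $t'$ (GeV²) | 0.06 | 0.2 | 0.4 | 0.7 | 1.3 |
|---|---|---|---|---|---|---|
| 0.31 | $s^2$ | 0.040 | 0.136 | 0.271 | 0.457 | 0.678 |
| | $\sin^2\chi$ | 0.058 | 0.196 | 0.391 | 0.660 | 0.978 |
| | $\sin^2\theta_*$ | 0.09 | 0.26 | 0.43 | 0.42 | 0.30 |
| 0.38 | $s^2$ | 0.031 | 0.102 | 0.198 | 0.319 | 0.420 |
| | $\sin^2\chi$ | 0.073 | 0.243 | 0.471 | 0.759 | 1.000 |
| | $\sin^2\theta_*$ | 0.10 | 0.29 | 0.48 | 0.34 | 0.23 |

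If helicity is conserved, the scalar channel of the Lagrangian of Ref. [5] supplies at most 5–11% of the extracted $\sigma_L$ (Table I). The pseudoscalar channel supplies none of $\sigma_T$. No change of the radiative widths, nucleon couplings or form factors alters these statements.

The limits remain restrictive when SCHC is only approximate. Earlier experiments, as summarized in Ref. [1], found flip amplitudes of at most 10–20%. If both single flips have this size, then $\tan\theta_F=0.2$–$0.4$. As a reference point we take $x_B=0.31$ and $t'=0.4$ GeV². There:

- For $\tan\theta_F=0$, 0.2 and 0.4, Eq. (21) requires the remainder to supply at least 43%, 24% and 11% of $\Sigma$.
- If the remainder has no single flip, Eq. (22) limits $\Sigma^0/\Sigma$ in the same three cases to 0, 9% and 32%.
- With $\gamma_2=0$, a scalar-channel $T_L$ with $\|T_L\|^2=1.41\|T_T\|^2$ requires $\tan\theta_F\ge0.50$, by Eq. (16).
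- A purely pseudoscalar $\sigma_T$ requires $\|U_L\|^2+\|U_T\|^2\ge0.58\,\sigma_T$, by Eq. (20).

One may instead accept large helicity flip. Then Eq. (1) no longer measures $\sigma_L$, and the model must be compared with

$$\varepsilon\sigma_L^{\rm exp}=\varepsilon\|T_L\|^2+\tfrac12\left(\|F_T\|^2+\|U_T\|^2\right).$$

At the reference point, the scalar vertex of Ref. [5] has $(H_1,H_2)\propto(1.034,\,0.266)$. Equation (6) gives

$$(T_L,T_T,F_L,F_T)\propto(0.823,\ 0.571,\ -0.837,\ -0.233).$$

For this contribution $\sigma_L^{\rm exp}=0.53\,\sigma_L$ and $\sigma_T^{\rm exp}=2.3\,\sigma_T$, whatever the couplings. Its true ratio $\sigma_L/\sigma_T=6.1$ would be reported as 1.4.

Thus, in this Lagrangian, either helicity is conserved and scalars cannot generate $\sigma_L$, or it is strongly violated and the calculated $\sigma_L$ is not the measured quantity. In neither case is the agreement found in Ref. [5] evidence for the quarkonium structure of the heavy $f_0$ mesons.

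The azimuthal distribution tests pure spin-0 exchange without assuming SCHC. Reference [1] reports $\sigma_{LT}/\sigma=0.004\pm0.054$, which we take in the normalization of Eq. (13). It also reports $t$ slopes between 1.19 and 1.74 GeV⁻² for $-t<1$ GeV².

To estimate $\bar g$, we assume that the steepest slope holds at all $t$. We then average $g$ over the five $t'$ values of Table II, which are approximately the midpoints of the quintiles of this distribution. Spin-0 exchange alone requires $\sigma_{LT}/\sigma\le-\bar g$, with $\bar g=0.29$–$0.45$. This differs from the measurement by five to eight times its error.

The later data [2] do not confirm this exclusion. Their four points at $0.28<x_B<0.34$, combined with independent errors, give $\sigma_{LT}/\sigma=-0.27\pm0.18$. Four of the five points in the next $x_B$ bin are also negative. These values have the sign predicted for spin-0 exchange, but their errors are large.

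We therefore do not claim that present data determine the mechanism. A $t$-differential measurement of $I$ and $K$ would bound the remainder directly through Eq. (24). If SCHC is confirmed, Eq. (19) gives the strength that the missing tensor vertex must have.

Finally, consider the non-correlated two-pion exchange left open in Ref. [5]. Its $t$-channel $S$ wave has the form (7), so it is already covered by all four results. Its higher partial waves belong to the remainder in Results 3 and 4.

## Appendix: Kinematic identities

Insert $p_ip_f\cos\Theta=q_0E-d$, $p_i^2=q_0^2+Q^2$ and $p_f^2=E^2-M^2$ in Eq. (4). This gives

$$c\sin\chi=\frac{M\sin\Theta}{D^2}(Q^2E+q_0d),\qquad s\cos\chi=\frac{Q\sin\Theta}{D^2}(M^2q_0-Ed).$$

With $u=M^2-d$ and $v=Q^2+d$, direct expansion gives

$$\begin{aligned}
(Q^2E+q_0d)u-(M^2q_0-Ed)v&=D^2(E-q_0),\\
M^2(Q^2E+q_0d)v+Q^2(M^2q_0-Ed)u&=D^2(Q^2E+M^2q_0).
\end{aligned}$$

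The energies satisfy $2WE=W^2-m^2+M^2$ and $2Wq_0=W^2-m^2-Q^2$. Therefore

$$\begin{aligned}
Qu\,c\sin\chi-Mv\,s\cos\chi&=\zeta\,QM,\\
Mv\,c\sin\chi+Qu\,s\cos\chi&=\zeta\,(W^2-m^2).
\end{aligned}$$

Together with Eqs. (11) and (14), these identities give Eq. (15).

The tables use $Q^2=(W^2-m^2)x_B/(1-x_B)$ and $t'=2p_ip_f(1-\cos\Theta)$. The polarization parameter is given by $\varepsilon^{-1}=1+2(Q^2+\nu^2)/[4E_e(E_e-\nu)-Q^2]$, where $\nu=Q^2/2mx_B$ and $E_e$ is the beam energy.
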